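\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Up}{\Upsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem*{obs}{Remark}
\numberwithin{equation}{section}

\title{A uniform Weyl law for the phase transition spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
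We prove a Weyl law for the Allen--Cahn min-max values $c_\e(p,M)$ of a compact manifold $M^{n+1}$ which holds for all $\e$ and $p$ at once, in every dimension and for every even double-well potential. The main term is given by a universal concave function of $\e^{n+1}p/\vol(M)$. The remainder is $O(p^{1/(3(n+1))})$ uniformly in $\e$, and it is bounded on closed flat manifolds. It follows that the formula of Gaspar--Guaraco, obtained by letting $\e\to0$ before $p\to\infty$, is valid exactly in the range $\e^{n+1}p\to0$. The proof uses an additive invariant of even functionals whose Legendre transform recovers the min-max values up to a bounded error.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a compact Riemannian manifold and let $W$ be an even double-well potential, such as $W(u)=(1-u^2)^2/4$. This paper concerns the high critical values of the Allen--Cahn energy
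\[
E_\e(u)=\int_M \frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e},\qquad u\in H^1(M),
\]
whose critical points solve $-\e\Delta u+W'(u)/\e=0$.

Guaraco \cite{Gua} showed that min-max critical points of $E_\e$ produce minimal hypersurfaces as $\e\to0$. Using the symmetry $u\mapsto-u$, Gaspar and Guaraco \cite{GG1} defined a sequence of min-max values $c_\e(p,M)$, $p\ge1$. The \emph{phase transition spectrum} of $M$ is
\[
\ell_p(M)=\frac1{2\sigma}\liminf_{\e\to0}c_\e(p,M),\qquad \sigma=\int_{-1}^1\sqrt{W/2}.
\]
It is modelled on the volume spectrum $\omega_p(M)$ of Gromov and Guth \cite{Gro,Guth}, for which Liokumovich--Marques--Neves \cite{LMN} proved a Weyl law. The main theorem of \cite{GG2} states that, for $n\ge2$,
\begin{equation}\label{eq:GG}
\lim_{p\to\infty}p^{-\frac1{n+1}}\ell_p(M)=\tau(n)\vol(M)^{\frac n{n+1}} .
\end{equation}

Dey \cite{Dey} later proved that $\ell_p=\omega_p$ on closed manifolds, so $\tau(n)$ is the constant of \cite{LMN}. On surfaces, the widths were computed for the round sphere by Chodosh--Mantoulidis \cite{CM}, and for flat tori and their quotients by Sun \cite{Sun}. Leading-order laws are now known in higher codimension \cite{GL,Sta,Wu}, for nonlocal and anisotropic perimeters \cite{Flo,DH}, and for the equivariant phase transition spectrum \cite{CGM}.

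These results concern sharp-interface energies, or the iterated limit in which $\e\to0$ comes first. For a given small $\e$, however, the values $c_\e(p,M)$ keep growing until $p$ is of order $\e^{-(n+1)}$, and \eqref{eq:GG} gives no information when $p$ grows with $1/\e$ at a prescribed rate. Our main result describes the entire sequence.

\begin{main}[Uniform Weyl law]
Let $n\ge1$. There is a concave nondecreasing function $\Phi:(0,\infty)\to(0,W(0)]$, depending only on $n$ and $W$, with the following property. Let $(M^{n+1},g)$ be a compact Riemannian manifold of volume $V$, with empty, piecewise smooth or Lipschitz boundary. Then there is $C=C(M,g,W)$ such that
\begin{equation}\label{eq:main}
\left|c_\e(p,M)-\frac V\e\,\Phi\Big(\frac{\e^{n+1}p}{V}\Big)\right|\le C\,p^{\frac1{3(n+1)}}
\qquad\text{for all }\e>0,\ p\ge1 .
\end{equation}
The right-hand side can be replaced by $C\log(p+1)$ if $M$ is a Euclidean domain, and by $C$ if $M$ is a Euclidean polyhedron or a closed flat manifold.
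\end{main}

The function $\Phi$ connects the constant in \eqref{eq:GG} with the constant in the classical Weyl law for the Laplacian. Let $B_1\subset\R^{n+1}$ be the unit ball, and put
\[
\kappa_0=-W''(0),\qquad \kappa_1=\sup_{0<t\le1}\frac{2(W(0)-W(t))}{t^2},\qquad
\rho_i=\frac{|B_1|}{(2\pi)^{n+1}}\,\kappa_i^{\frac{n+1}2}.
\]
For the quartic potential, $\kappa_0=\kappa_1=1$.

\begin{teo}\label{thm:profile}
\leavevmode
\begin{enumerate}
\item The function $\rho^{-\frac1{n+1}}\Phi(\rho)$ is strictly decreasing, and it tends to $2\sigma\tau(n)$ as $\rho\to0$. (For $n=1$ we define $\tau(1)$ by this limit.)
\item $\Phi(\rho)<W(0)$ for $\rho<\rho_0$, and $\Phi(\rho)=W(0)$ for $\rho\ge\rho_1$.
\end{enumerate}
\end{teo}

This gives the exact range of validity of the formula of \cite{GG2}.

\begin{cor}\label{cor:range}
Let $\e_k>0$ and $p_k\to\infty$. Then
\[
\frac1{2\sigma}\,p_k^{-\frac1{n+1}}c_{\e_k}(p_k,M)\longrightarrow\tau(n)\vol(M)^{\frac n{n+1}}
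\qquad\text{if and only if}\qquad \e_k^{n+1}p_k\to0 .
\]
\end{cor}

Letting $\e\to0$ in \eqref{eq:main} with $p$ fixed recovers \eqref{eq:GG}, with the remainders of the Main Theorem.

The proofs in \cite{LMN,GG2} rest on the Lusternik--Schnirelmann inequality, which bounds the min-max values of a domain from below by those of its pieces. A remainder estimate needs an inequality in the other direction too. Products of families on the pieces do not provide one, because the index of a product is at most that of either factor. We replace $c_\e(p,\Omega)$ by a quantity $\Up_\e(\Omega,\mu)$ in which the number of parameters is free and each parameter earns a credit $\mu$. This quantity is exactly additive on disjoint unions, and cutting a domain changes it by at most a multiple of the area of the cut. The key fact is that on every compact manifold
\begin{equation}\label{eq:legendre}
c_\e(p,M)=\inf_{\mu>0}\big(\Up_\e(M,\mu)+\mu p\big)+O(1),
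\end{equation}
uniformly in $\e$ and $p$.

Several ideas are borrowed. The definition of $\Up$ imitates the Upsilon invariant of Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS} in knot Floer homology, applied here to the Tate complex of an involution \cite{Swan}. The error in \eqref{eq:legendre} is a version of Usher's boundary depth \cite{Ush}, and the formula itself is analogous to the equivalence of ensembles in statistical mechanics \cite{Rue}. Gluing by truncation comes from \cite{GG2}, and the passage from cubes to manifolds follows the plan of \cite{LMN}.

\begin{obs}
The statement one would most like is \eqref{eq:main} with a bounded remainder on every manifold. No better bound can be expected in general, since $\omega_p(S^2)=2\pi\lfloor\sqrt p\rfloor$ by \cite{CM}. We obtain it only in the flat cases listed above, and we do not know whether the exponent in \eqref{eq:main} is optimal. The power of $p$ is lost only when curved cells are compared with Euclidean ones.
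\end{obs}

\subsection*{Outline of the paper}
Section \ref{sec:inv} introduces $\Up$, proves its additivity and relates it to the min-max values. Section \ref{sec:eucl} constructs $\Phi$ and treats Euclidean domains. Section \ref{sec:man} proves \eqref{eq:legendre} and completes the proof of the Main Theorem. Section \ref{sec:profile} proves Theorem \ref{thm:profile} and Corollary \ref{cor:range}.

\section{An additive invariant for the phase transition spectrum}\label{sec:inv}

We write $d=n+1$. As in \cite{GG2}, $W\in C^3(\R)$ is even and nonnegative, its only critical points are $0$ and $\pm1$, and $W(\pm1)=0<W''(\pm1)$. In particular $0\le W\le W(0)$ on $[-1,1]$.

Volume is denoted by $|\cdot|$, and $N_t(S)$ is the open $t$-neighborhood of $S$. We regard the interior of $M$ as an open subset of a closed Riemannian manifold $\widehat M^d$, or of $\R^d$ in the Euclidean cases. The only property of the boundary that we use is
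\begin{equation}\label{eq:bdry}
|N_t(\partial M)|\le Ct\qquad(0<t\le1).
\end{equation}
For an open set $\Omega$ of finite volume let $X(\Omega)=\{u\in H^1(\Omega):|u|\le1\}$. All chains and cohomology groups have $\Z_2$ coefficients.

\subsection{The min-max values in terms of flags}
For a compact symmetric set $A\subset H^1(M)\setminus\{0\}$, let $w$ be the Alexander--Spanier class of the double cover $A\to A/\pm$. The Fadell--Rabinowitz index \cite{FR} is $\ind A=\sup\{k:w^{k-1}\ne0\}$, and one sets $\ind A=\infty$ if $0\in A$. Odd continuous maps do not decrease the index, and $\ind S^{m-1}=m$. By definition,
\[
c_\e(p,M)=\inf\Big\{\sup_AE_\e:\ A\subset H^1(M)\text{ compact and symmetric},\ \ind A\ge p+1\Big\}.
\]
Truncation at $\pm1$ is odd and continuous and does not increase the energy. So we may restrict to $A\subset X(M)$.

We call $(X,E)$ \emph{admissible} if $X$ is a nonempty convex symmetric subset of a normed space, $E:X\to[0,\infty)$ is continuous and even, and
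\[
E(tu)\le E(u)+E(0)\qquad\text{for }u\in X,\ 0\le t\le1.
\]
The pairs $(X(\Omega),E_\e)$ are admissible. So is the product $(X_1\times X_2,E_1+E_2)$ of two admissible pairs.

Let $\CC(X)=\bigoplus_{k\ge0}\CC_k(X)$ be the singular chain complex. Let $\iota$ be the involution induced by $u\mapsto-u$, and let $\alpha:\CC(X)\to\Z_2$ be the augmentation, extended by zero in positive degrees. For a chain $x$, let $\bar E(x)$ be the maximum of $E$ on the simplices of $x$, or $-\infty$ if $x=0$.

A \emph{$p$-flag} is a sequence $\gamma_k\in\CC_k(X)$, $0\le k\le p$, such that
\[
\alpha(\gamma_0)=1,\qquad \partial\gamma_{k+1}=(1+\iota)\gamma_k\quad(0\le k<p).
\]
The model is the sequence of upper hemispheres of $S^0\subset\dots\subset S^p$. Put
\[
c(p,X)=\inf\Big\{\max_k\bar E(\gamma_k):\ (\gamma_k)\text{ is a $p$-flag in }X\Big\}.
\]
The next lemma is the classical description of the index by Smith theory; compare \cite{Yang}.

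\begin{lemma}\label{lem:flags}
For the pair $(X(M),E_\e)$ we have $c(p,X(M))=c_\e(p,M)$.
\end{lemma}

\begin{proof}
Both numbers are at most $E_\e(0)$, as the set $\{0\}$ and the flag $([0],0,\dots,0)$ show. Here $[u]$ is the $0$-simplex at $u$. Let $t\le E_\e(0)$ and $U=\{u\in X(M):E_\e(u)<t\}$. The involution is free on $U$. The quotient $U/\pm$ is metrizable and locally contractible, so its singular and Alexander--Spanier cohomologies agree. We show that each of the two numbers is less than $t$ if and only if $w^p\neq0$ on $U/\pm$.

If $A\subset U$ has index at least $p+1$, then $w^p\ne0$ by restriction. Conversely, if $w^p\neq0$, then $w^p$ is nonzero on some singular cycle. The preimage in $U$ of the support of that cycle is compact and has index at least $p+1$.

For flags we use the exact sequence $0\to\CC(U/\pm)\to\CC(U)\to\CC(U/\pm)\to0$ given by the transfer and the projection $\pi$. Its connecting homomorphism is the cap product with $w$. For a flag in $U$, each $\pi\gamma_k$ is a cycle and $\partial\gamma_{k+1}$ is the transfer of $\pi\gamma_k$. Hence $[\pi\gamma_{k+1}]\cap w=[\pi\gamma_k]$, and $\langle w^p,\pi\gamma_p\rangle=\alpha(\gamma_0)=1$. Conversely, lift a cycle on which $w^p$ is nonzero to a chain $\gamma_p$. Exactness gives successively $\gamma_{p-1},\dots,\gamma_0$ with $\partial\gamma_{k+1}=(1+\iota)\gamma_k$, and the same identity gives $\alpha(\gamma_0)=1$.
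\end{proof}

\subsection{The invariant and its depth}
By a \emph{filtered complex} we mean a chain complex $\CC$ in degrees $k\ge0$ together with an augmentation $\alpha$, a chain involution $\iota$ preserving $\alpha$, a homogeneous basis permuted by $\iota$, and an $\iota$-invariant function $\bar E\ge0$ on the basis. We extend $\bar E$ to chains by taking maxima. We need only two examples. One is $\CC(X)$. The other is $\CC(X_1)\otimes\CC(X_2)$, with involution $\iota\otimes\iota$ and $\bar E(s_1\otimes s_2)=\bar E_1(s_1)+\bar E_2(s_2)$.

Set
\[
D=\partial+1+\iota .
\]
Then $D^2=0$ and $\alpha D=0$. Fix $\mu>0$. The \emph{level} of $x=\sum_kx_k$, with $x_k\in\CC_k$, is
\[
L(x)=L_\mu(x)=\max_k\big(\bar E(x_k)-\mu k\big).
\]
It satisfies $L(x+y)\le\max\{L(x),L(y)\}$, and
\begin{equation}\label{eq:neg}
L(x)<0\quad\Longrightarrow\quad\alpha(x)=0.
\end{equation}

\begin{definition}
We put
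\[
\Up=\Up(\CC,\mu)=\inf\{L_\mu(z):\ Dz=0,\ \alpha(z)=1\}.
\]
A \emph{contraction of type $(a,b,\beta)$}, where $\beta\ge0$, consists of $z\in\CC$ and linear maps $\xi:\CC\to\Z_2$, $h:\CC\to\CC$ such that
\[
Dz=0,\qquad\alpha(z)=1,\qquad\xi D=0,\qquad Dh+hD=1+z\xi,
\]
\[
L(z)\le b,\qquad \xi(x)=0\ \text{ if }L(x)<a,\qquad L(hx)\le L(x)+\beta-\mu\ \text{ for all }x.
\]
Here $z\xi$ is the map $x\mapsto\xi(x)z$. The \emph{depth} $\delta=\delta(\CC,\mu)$ is the infimum of $\beta+b-a$ over all contractions. For $\CC=\CC(X)$ we write $\Up(X,\mu)$ and $\delta(X,\mu)$.
\end{definition}

Given a contraction, any $y$ with $Dy=0$ satisfies $y+\xi(y)z=Dhy$, so $\xi(y)=\alpha(y)$. Hence $a\le\Up\le b$. Also $Dhy=y$ for every $y$ in the image of $D$.

Let $(X,E)$ be admissible, and let $h_0$ send each simplex to its cone with vertex $0$. Then $h_0$ commutes with $\iota$, and $\partial h_0+h_0\partial=1+[0]\alpha$. So $([0],\alpha,h_0)$ is a contraction of type $(0,E(0),E(0))$, and
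\begin{equation}\label{eq:trivial}
0\le\Up(X,\mu)\le E(0),\qquad \delta(X,\mu)\le2E(0).
\end{equation}
Clearly $\Up$ is nonincreasing in $\mu$. An odd continuous map $X\to X'$ that does not increase the energy gives $\Up(X,\mu)\le\Up(X',\mu)$.

\begin{lemma}\label{lem:sharp}
If $\delta<\infty$, then for every $\eta>0$ there is a contraction of type $(\Up,\Up+\eta,\delta+\eta)$.
\end{lemma}

\begin{proof}
Take $(z,\xi,h)$ of type $(a,b,\beta)$ with $\beta+b-a\le\delta+\eta/2$. Choose $z'$ with $Dz'=0$, $\alpha(z')=1$ and $L(z')\le\min\{b,\Up+\eta/2\}$. By the definition of $\Up$, $z'$ does not lie in the subspace $D\CC+\{L<\Up\}$. Choose a linear functional $\xi'$ which vanishes on this subspace and has $\xi'(z')=1$.

We have $z+z'=Dhz'$. Hence $\xi'(z)=1$ and $\xi+\xi'=\xi'hD$. Therefore
\[
h'=h+(hz')\,\xi+z'\,\xi'h
\]
satisfies
\[
Dh'+h'D=1+z\xi+(z+z')\xi+z'(\xi+\xi')=1+z'\xi'.
\]
The second term of $h'x$ vanishes unless $L(x)\ge a$, and then its level is at most $b+\beta-\mu\le L(x)+(\beta+b-a)-\mu$. The third vanishes unless $L(hx)\ge\Up$, and then its level is at most $L(hx)+\eta/2$. So $(z',\xi',h')$ has the required type.
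\end{proof}

\begin{lemma}\label{lem:transfer}
Let $F:\CC\to\CC'$ and $G:\CC'\to\CC$ be chain maps of filtered complexes which preserve $\alpha$. Let $H$ be a map of degree one with $\partial H+H\partial=1+GF$. Suppose that $F$, $G$, $H$ commute with $\iota$ and raise $\bar E$ by at most $\theta_1$, $\theta_2$, $\theta_1+\theta_2$ respectively, where $\theta_i\ge0$. Then
\[
\Up(\CC')-\theta_1\le\Up(\CC)\le\Up(\CC')+\theta_2,\qquad \delta(\CC)\le\delta(\CC')+2(\theta_1+\theta_2).
\]
\end{lemma}

\begin{proof}
The maps $F$ and $G$ commute with $D$, which gives the bounds for $\Up$. Also $DH+HD=1+GF$. If $(z,\xi,h)$ is a contraction of $\CC'$ of type $(a,b,\beta)$, then $(Gz,\xi F,GhF+H)$ is a contraction of $\CC$ of type $(a-\theta_1,\,b+\theta_2,\,\beta+\theta_1+\theta_2)$.
\end{proof}

\subsection{Products}
Under products the invariants add, whereas the depth is bounded by a maximum.

\begin{prop}\label{prop:product}
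For admissible pairs $(X_1,E_1)$, $(X_2,E_2)$ and every $\mu>0$,
\[
\Up(X_1\times X_2)=\Up(X_1)+\Up(X_2),\qquad\delta(X_1\times X_2)\le\max\{\delta(X_1),\delta(X_2)\}.
\]
\end{prop}

\begin{proof}
Write $\Up_i=\Up(X_i)$ and $\delta_i=\delta(X_i)$, and fix $\eta>0$.

We first treat $\CC'=\CC(X_1)\otimes\CC(X_2)$, where $D=\partial\otimes1+1\otimes\partial+1+\iota\otimes\iota$. Let $S(x\otimes y)=x\otimes\iota^ky$ for $x$ of degree $k$. This involution preserves $L$ and $\alpha$, and
\[
SDS=\partial\otimes\iota+1\otimes\partial+1+\iota\otimes\iota=D_1\otimes\iota+1\otimes D_2=:\widetilde D,
\]
where $D_i$ is the operator $D$ of $\CC(X_i)$. Take contractions $(z_i,\xi_i,h_i)$ from Lemma \ref{lem:sharp}, and set
\[
z=z_1\otimes z_2,\qquad\xi=\xi_1\otimes\xi_2,\qquad h=h_1\otimes\iota+z_1\xi_1\otimes h_2.
\]
Then $\widetilde Dz=0$ and $\xi\widetilde D=0$. Since $\iota$ commutes with $D_2$,
\[
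\widetilde Dh+h\widetilde D=(1+z_1\xi_1)\otimes1+z_1\xi_1\otimes(1+z_2\xi_2)=1+z\xi.
\]
The map $z_1\xi_1$ raises levels by at most $\eta$. Checking on basis elements, we find that $(Sz,\xi S,ShS)$ is a contraction of type
\[
\big(\Up_1+\Up_2,\ \Up_1+\Up_2+2\eta,\ \max\{\delta_1,\delta_2\}+2\eta\big).
\]
As $\eta$ is arbitrary, $\Up(\CC')=\Up_1+\Up_2$ and $\delta(\CC')\le\max\{\delta_1,\delta_2\}$.

We now compare $\CC=\CC(X_1\times X_2)$ with $\CC'$. The Eilenberg--Zilber theorem \cite[\S5.3]{Spa} gives augmentation-preserving chain maps $F_0:\CC\to\CC'$ and $G:\CC'\to\CC$, and a homotopy $H_0$ between $GF_0$ and the identity. All three are natural in $(X_1,X_2)$, so they commute with $\iota$. Naturality also shows that $G$ does not raise $\bar E$, and that for a simplex $s=(s_1,s_2)$ both $\bar E(F_0s)$ and $\bar E(H_0s)$ are at most $\bar E_1(s_1)+\bar E_2(s_2)$. This is at most $\bar E(s)+\eta$ if $E_1$ oscillates by at most $\eta$ on $s$.

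Cover $X_1\times X_2$ by the open sets $\{|E_1-t|<\eta/2\}$, $t\in\R$. Iterated barycentric subdivision \cite[proof of Proposition 2.21]{Hat} gives a chain map $\mathrm{sd}$, with values in chains subordinate to this cover, and a homotopy $H_1$ between $\mathrm{sd}$ and the identity. Neither enlarges supports. Both commute with $\iota$, because the sets of the cover are symmetric. Apply Lemma \ref{lem:transfer} with $F=F_0\,\mathrm{sd}$, $H=H_0\,\mathrm{sd}+H_1$, $\theta_1=\eta$ and $\theta_2=0$, and let $\eta\to0$.
\end{proof}

\subsection{Recovering the min-max values}

\begin{teo}\label{thm:legendre}
For every admissible pair and every $p\ge1$,
\[
0\le\inf_{\mu>0}\big(\Up(X,\mu)+\mu p\big)-c(p,X)\le\sup_{\mu>0}\delta(X,\mu).
\]
\end{teo}

\begin{proof}
Denote the infimum by $m$ and the supremum by $\bar\delta$. If $Dz=0$ and $\alpha(z)=1$, the components $z_0,\dots,z_p$ form a $p$-flag of energy at most $L_\mu(z)+\mu p$. So $c(p,X)\le m$.

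Suppose that some $p$-flag $(\gamma_k)$ has $t:=\max_k\bar E(\gamma_k)<m-\bar\delta$. Put $\gamma=\gamma_0+\dots+\gamma_p$. Then $y:=D\gamma=(1+\iota)\gamma_p$ is concentrated in degree $p$, so
\[
L_\mu(y)\le t-\mu p\qquad\text{for every }\mu>0 .
\]
Call $x\in\CC(X)$ a \emph{$\mu$-filling} if $Dx=y$ and $L_\mu(x)<m-\mu p$. We make three observations.

First, a $\mu$-filling exists for every $\mu$. Indeed, take $x=hy$ for a contraction with $\beta<m-t$.

Second, any two $\mu$-fillings $x,x'$ have the same augmentation. Indeed, $D(x+x')=0$ and $L_\mu(x+x')<m-\mu p\le\Up(X,\mu)$, so $\alpha(x+x')=0$. Call this common value $\chi(\mu)\in\Z_2$.

Third, a $\mu$-filling is a $\mu'$-filling for all $\mu'$ near $\mu$, because it is a finite chain. So $\chi$ is locally constant, and hence constant on $(0,\infty)$.

For small $\mu$ we have $L_\mu(\gamma)\le t<m-\mu p$, so $\chi(\mu)=\alpha(\gamma)=1$. For $\mu>m/p$ every $\mu$-filling has negative level, so $\chi(\mu)=0$ by \eqref{eq:neg}. This is a contradiction.
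\end{proof}

\begin{lemma}\label{lem:zero}
If $(X,E)$ is admissible, $E(u)=0$ for some $u\in X$, and $\mu>\delta(X,\mu)$, then $\Up(X,\mu)=0$.
\end{lemma}

\begin{proof}
Take a contraction with $\beta<\mu$ and let $x=hD[u]$. Then $Dx=D[u]$ and $L(x)<0$. So $z=[u]+x$ has $Dz=0$, $\alpha(z)=1$ and $L(z)\le0$.
\end{proof}

\section{Uniform Weyl law for Euclidean domains}\label{sec:eucl}

Write $\Up_\e(\Omega,\mu)$ and $\delta_\e(\Omega,\mu)$ for the invariants of $(X(\Omega),E_\e)$, omitting $\mu$ when it is fixed. From now on, constants $C$ never depend on $\e$, $\mu$ or $p$. Until Theorem \ref{thm:eucl} they depend only on $n$ and $W$. We denote by $Q_s\subset\R^d$ an open cube of side $s$.

Restriction of functions shows that $\Up_\e(\Omega',\mu)\le\Up_\e(\Omega,\mu)$ if $\Omega'\subset\Omega$. For $\Omega\subset\R^d$, a change of variables gives
\begin{equation}\label{eq:scale}
\Up_\e(\Omega,\mu)=\e^n\,\Up_1(\e^{-1}\Omega,\e^{-n}\mu).
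\end{equation}
If two metrics on $\Omega$ have energies with $\lambda^{-1}E_\e'\le E_\e\le\lambda E_\e'$, then the definition of the level gives
\begin{equation}\label{eq:compare}
\lambda^{-1}\Up_\e'(\Omega,\lambda\mu)\le\Up_\e(\Omega,\mu)\le\lambda\Up_\e'(\Omega,\mu/\lambda).
\end{equation}

The next lemma is our two-sided substitute for the Lusternik--Schnirelmann inequality.

\begin{lemma}[Cutting]\label{lem:cut}
Let $\Omega$ be an open set of finite volume in a Riemannian manifold, and let $\Sigma$ be a closed null set. Suppose $\Omega\setminus\Sigma$ is the disjoint union of open sets $\Omega_1,\dots,\Omega_m$. Put $\theta=(\frac12+W(0))\,\e^{-1}|\Omega\cap N_\e(\Sigma)|$. Then
\[
\sum_i\Up_\e(\Omega_i)\le\Up_\e(\Omega)\le\sum_i\Up_\e(\Omega_i)+\theta,\qquad
\delta_\e(\Omega)\le\max_i\delta_\e(\Omega_i)+2\theta .
\]
\end{lemma}

\begin{proof}
Restriction embeds $X(\Omega)$ isometrically in $X(\Omega\setminus\Sigma)=\prod_iX(\Omega_i)$ and preserves the energy. For $t\in[0,1]$ let
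\[
v_t=\max\big\{t,\min\{1,\e^{-1}\dist(\cdot,\Sigma)\}\big\},\qquad T_tu=\max\{-v_t,\min\{u,v_t\}\}.
\]
The map $(t,u)\mapsto T_tu$ is continuous in $H^1$ and odd in $u$, and $T_1$ is the identity. The set where $T_tu\ne u$ lies in $N_\e(\Sigma)$. There $T_tu=\pm v_t$, whose energy density is at most $(\frac12+W(0))/\e$. So $E_\e(T_tu)\le E_\e(u)+\theta$.

If $u\in X(\Omega\setminus\Sigma)$, then $T_0u\in X(\Omega)$. Indeed, $T_0u$ is the $H^1$ limit as $\eta\to0$ of the functions $\operatorname{sign}(u)(|T_0u|-\eta)_+$, which vanish near $\Sigma$.

Apply Lemma \ref{lem:transfer} with $F$ induced by restriction, $G$ induced by $T_0$, and $H$ the prism operator of the homotopy $T_t$ on $X(\Omega)$. Here $\theta_1=0$ and $\theta_2=\theta$. Proposition \ref{prop:product} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $g$ be a metric on $\R^d$ with $\frac14g_{\rm eucl}\le g\le4g_{\rm eucl}$, and let $\Omega$ be an open subset of a cube $Q_s$, with the metric $g$. Then $\delta_\e(\Omega,\mu)\le C_0s^n$, where $C_0=C_0(n,W)$.
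\end{lemma}

\begin{proof}
Fix $\e$ and $\mu$, and let $\Delta(s)$ be the supremum of these depths. Cut along the $d$ hyperplanes that divide $Q_s$ into $2^d$ equal cubes. Then $\theta\le Cs^n$, so $\Delta(s)\le\Delta(s/2)+Cs^n$. By \eqref{eq:trivial}, $\Delta(s)\le Cs^d/\e$, which tends to zero with $s$. Iterating gives $\Delta(s)\le Cs^n\sum_{j\ge0}2^{-jn}$.
\end{proof}

We will often cut a Euclidean set along the boundaries of disjoint bounded open convex sets $P_i$. The points of $P_i$ within $\e$ of $\partial P_i$ have volume at most $C\e(\diam P_i)^n$. So in this situation
\begin{equation}\label{eq:convexcut}
\theta\le C\sum_i(\diam P_i)^n .
\end{equation}

\begin{lemma}\label{lem:cube}
There is a nonincreasing function $\phi:(0,\infty)\to[0,W(0)]$ such that, with $\phi_\e(\mu)=\e^{-1}\phi(\e^{-n}\mu)$,
\[
\phi_\e(\mu)s^d-Cs^n\le\Up_\e(Q_s,\mu)\le\phi_\e(\mu)s^d\qquad\text{for all }s,\e,\mu>0 .
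\]
\end{lemma}

\begin{proof}
By \eqref{eq:scale} we may take $\e=1$. Let $q(s)=s^{-d}\Up_1(Q_s,\mu)\in[0,W(0)]$. Lemma \ref{lem:cut} and \eqref{eq:convexcut} give $q(s)\le q(ks)\le q(s)+C/s$ for every integer $k\ge1$. Since $\Up_1(Q_S,\mu)$ is nondecreasing in $S$, it follows that
\[
q(s)\le\liminf_{S\to\infty}q(S)\le\limsup_{S\to\infty}q(S)\le q(s)+C/s .
\]
So $\phi(\mu)=\lim_{S\to\infty}q(S)$ exists and has the stated properties.
\end{proof}

\begin{definition}
We put $\Phi(\rho)=\inf_{\mu>0}(\phi(\mu)+\mu\rho)$. The main term in \eqref{eq:main} is then
\[
\Lambda:=\frac V\e\,\Phi\Big(\frac{\e^dp}V\Big)=\inf_{\mu>0}\big(V\phi_\e(\mu)+\mu p\big).
\]
\end{definition}

The function $\Phi$ is concave and nondecreasing, with values in $[0,W(0)]$. Its positivity is proved in Section \ref{sec:profile}. For $\mu=2C_0s^n$, Lemmas \ref{lem:depth} and \ref{lem:zero} give $\Up_1(Q_s,\mu)=0$, so $\phi(\mu)\le C/s$. Taking $s=\rho^{-1/d}$ we obtain
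\begin{equation}\label{eq:sublinear}
\Phi(\rho)\le C\rho^{1/d},\qquad\Lambda\le CV^{n/d}p^{1/d}.
\end{equation}

The following lemma reduces the Main Theorem to estimates for $\Up_\e$.

\begin{lemma}\label{lem:convert}
Suppose that $\lambda\ge1$, $R\ge0$, and that for all $\mu>0$
\begin{equation}\label{eq:goal}
\lambda^{-1}V\phi_\e(\lambda\mu)-R\le\Up_\e(M,\mu)\le\lambda V\phi_\e(\mu/\lambda)+R .
\end{equation}
Then $|c_\e(p,M)-\Lambda|\le(\lambda-1)\Lambda+R+\sup_\mu\delta_\e(M,\mu)$.
\end{lemma}

\begin{proof}
Add $\mu p$ and take the infimum over $\mu$. The outer terms become $\lambda^{-1}\Lambda-R$ and $\lambda\Lambda+R$. Now use Theorem \ref{thm:legendre} and Lemma \ref{lem:flags}.
\end{proof}

For a bounded open set $\Omega\subset\R^d$ let
\[
\RR(\Omega)=\Up_\e(\Omega,\mu)-\phi_\e(\mu)|\Omega| .
\]
This quantity is invariant under isometries, and $|\RR(\Omega)|\le W(0)|\Omega|/\e$.

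\begin{lemma}\label{lem:grid}
Let $\mathcal Q$ be a finite family of disjoint open cubes, of sides $s_Q$, whose closures cover $\Omega$. Then
\[
|\RR(\Omega)|\le\phi_\e(\mu)\sum_{Q\in\mathcal Q,\ Q\not\subset\Omega}|Q|+C\sum_{Q\in\mathcal Q}s_Q^n .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut} and \eqref{eq:convexcut}, $\RR(\Omega)$ differs from $\sum_Q\RR(Q\cap\Omega)$ by at most $C\sum s_Q^n$. If $Q\subset\Omega$, then $|\RR(Q)|\le Cs_Q^n$ by Lemma \ref{lem:cube}. In any case $0\le\Up_\e(Q\cap\Omega)\le\Up_\e(Q)\le\phi_\e(\mu)|Q|$, so $|\RR(Q\cap\Omega)|\le\phi_\e(\mu)|Q|$.
\end{proof}

Filling a polytope with cubes would cost a logarithm. We avoid this by using Hadwiger's canonical decomposition of a simplex \cite{Had}.

\begin{prop}\label{prop:polytope}
If $P\subset\R^d$ is a bounded open convex polytope with at most $m$ facets, then $|\RR(P)|\le C(m,n,W)(\diam P)^n$.
\end{prop}

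\begin{proof}
If $P$ is subdivided into convex polytopes $P_i$, then Lemma \ref{lem:cut} and \eqref{eq:convexcut} give
\begin{equation}\label{eq:add}
\Big|\RR(P)-\sum_i\RR(P_i)\Big|\le C\sum_i(\diam P_i)^n .
\end{equation}
By barycentric subdivision it therefore suffices to treat simplices.

Let $\Delta^k=\{1>t_1>\dots>t_k>0\}$. Let $\mathcal P_j$ be the class of invertible affine images of products $\Delta^{k_1}\times\dots\times\Delta^{k_j}$ with $k_i\ge1$ and $\sum k_i=d$. The simplices form the class $\mathcal P_1$. We prove the estimate on $\mathcal P_j$ by downward induction on $j$.

\emph{Case $j=d$.} Here $P$ is a parallelepiped, and $kP$ is tiled by $k^d$ translates of $P$. So $|k^{-d}\RR(kP)-\RR(P)|\le C(\diam P)^n$. Lemma \ref{lem:grid}, applied to the cubes of a grid of side $\sqrt k$ that meet $kP$, shows that $k^{-d}\RR(kP)\to0$ as $k\to\infty$.

\emph{Case $j=d-1$.} Here $P$ is an affine image of $\Delta^2\times(0,1)^{d-2}$. Together with its image under a point reflection, it tiles a parallelepiped of diameter at most $2\diam P$. Both tiles have the same value of $\RR$, so the estimate follows from \eqref{eq:add} and the previous case.

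\emph{Case $j\le d-2$.} The hyperplanes $t_i=\frac12$ cut $\Delta^k$ into translates of $\frac12(\Delta^l\times\Delta^{k-l})$, $0\le l\le k$. Cutting every factor in this way divides $P$ into at most $2^d$ pieces. Of these, $2^j$ are translates of $\frac12P$, and the others belong to classes $\mathcal P_i$ with $i>j$. By \eqref{eq:add} and induction,
\[
|\RR(P)|\le2^j|\RR(\tfrac12P)|+C(\diam P)^n .
\]
Iterating $k$ times,
\[
|\RR(P)|\le2^{(j-d)k}\,\frac{W(0)|P|}\e+C(\diam P)^n\sum_{i\ge0}2^{(j-n)i}.
\]
The series converges because $j<n$. Let $k\to\infty$.
\end{proof}

\begin{teo}\label{thm:eucl}
If $M$ is a Euclidean domain satisfying \eqref{eq:bdry}, then $|c_\e(p,M)-\Lambda|\le C\log(p+1)$. If $M$ is a polyhedron, then $|c_\e(p,M)-\Lambda|\le C$. Here $C=C(M,W)$.
\end{teo}

\begin{proof}
By Lemma \ref{lem:depth}, $\delta_\e(M,\mu)\le C$. A polyhedron can be cut into finitely many convex polytopes. So Lemma \ref{lem:cut} and Proposition \ref{prop:polytope} give \eqref{eq:goal} with $\lambda=1$ and $R=C$, and Lemma \ref{lem:convert} applies.

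For a general domain fix $k\ge1$. Let $\mathcal Q$ consist of the maximal dyadic cubes with side in $[2^{-k},1]$ contained in the interior of $M$, and of the dyadic cubes of side $2^{-k}$ that meet $\partial M$. A cube of $\mathcal Q$ of side $2^{-j}<1$ lies within $C2^{-j}$ of $\partial M$, so by \eqref{eq:bdry} there are at most $C2^{jn}$ of them. Lemma \ref{lem:grid} gives $|\RR(M)|\le C2^{-k}\phi_\e(\mu)+Ck$. Since $\phi_\e$ is nonincreasing, \eqref{eq:goal} holds for $k\ge k_0(M)$ with $\lambda=1+C2^{-k}$ and $R=Ck$. Take $k=k_0+\lceil\log_2p\rceil$, and use Lemma \ref{lem:convert} and \eqref{eq:sublinear}.
\end{proof}

\section{Uniform Weyl law for compact manifolds}\label{sec:man}

In this section constants may depend on $M$ and $\widehat M$. We cut $M$ into Voronoi cells of size $r\le r_0$, where $r_0>0$ is a sufficiently small constant. In normal coordinates, these cells agree with Euclidean polytopes up to a relative error $O(r^2)$.

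Let $\{x_i\}$ be a maximal $r$-separated subset of $\widehat M$. It has at most $Cr^{-d}$ points. Let
\[
K_i=\{x:\dist(x,x_i)<\dist(x,x_j)\text{ for all }j\ne i\}\subset B_r(x_i),\qquad\Sigma=\widehat M\setminus\bigcup_iK_i .
\]
We identify $B_{10dr}(x_i)$ with a Euclidean ball by normal coordinates at $x_i$. On this ball $g=g_{\rm eucl}+O(r^2)$.

\begin{lemma}\label{lem:voronoi}
For each $i$ there is an open convex polytope $P_i$ with at most $m(n)$ facets such that $B_{r/2}\subset P_i\subset(-2r,2r)^d$ and
\begin{equation}\label{eq:sandwich}
(1-Cr^2)P_i\subset K_i\subset(1+Cr^2)P_i .
\end{equation}
Moreover $|N_t(\Sigma)|\le Ct/r$ for all $t>0$.
\end{lemma}

\begin{proof}
Call $j\neq i$ a neighbor of $i$ if $\dist(x_i,x_j)\le5dr$. For small $r_0$ the number of neighbors is bounded in terms of $n$. Let $a_j$ be the coordinate vector of a neighbor $x_j$, so that $r\le|a_j|\le5dr$. Let $Q=(-2r,2r)^d$. Every point of $Q$ is closer to $x_i$ than to any non-neighbor. Hence
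\[
K_i=\{x\in Q:f_j(x)>0\text{ for all neighbors }j\},\qquad f_j(x)=\dist(x,x_j)^2-|x|^2 .
\]
In normal coordinates, $\dist(x,y)^2-|x-y|^2$ is smooth and its Taylor expansion at $(0,0)$ starts in degree four, with bounds uniform in the base point. So on $Q$,
\[
f_j(x)=|a_j|^2-2a_j\cdot x+O(r^4),\qquad\nabla f_j=-2a_j+O(r^3).
\]
The first formula gives \eqref{eq:sandwich} for
\[
P_i=\{x\in Q:2a_j\cdot x<|a_j|^2\text{ for all neighbors }j\}.
\]

The second formula and Fubini's theorem in the direction of $a_j$ give
\[
|\{x\in Q:|f_j(x)|\le rt\}|\le Ctr^n\qquad\text{for all }t>0.
\]
Every point of $\Sigma$ lies in one of the sets $\{x\in Q:f_j(x)=0\}$, for some $i$ and $j$, so $\Sigma$ is null. A point of $K_i\cap N_t(\Sigma)$ is within $t$ of $\partial K_i$, so it satisfies $|f_j|\le Crt$ for some neighbor $j$. Summing over $i$ and $j$ gives $|N_t(\Sigma)|\le Cr^{-d}\,tr^n=Ct/r$.
\end{proof}

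Let $\Omega_i$ be the intersection of $K_i$ with the interior of $M$. By Lemmas \ref{lem:cut} and \ref{lem:voronoi},
\begin{equation}\label{eq:cells}
\sum_i\Up_\e(\Omega_i,\mu)\le\Up_\e(M,\mu)\le\sum_i\Up_\e(\Omega_i,\mu)+\frac Cr .
\end{equation}

\begin{prop}\label{prop:depthM}
We have $\delta_\e(M,\mu)\le C$ for all $\e,\mu>0$. In particular \eqref{eq:legendre} holds.
\end{prop}

\begin{proof}
Take $r=r_0$. Then $\delta_\e(M,\mu)\le\max_i\delta_\e(\Omega_i,\mu)+C/r_0$ by the same two lemmas. The coordinate metric on $\Omega_i$ extends to a metric on $\R^d$ as in Lemma \ref{lem:depth}, so each $\delta_\e(\Omega_i,\mu)$ is bounded. Now \eqref{eq:legendre} follows from Theorem \ref{thm:legendre} and Lemma \ref{lem:flags}.
\end{proof}

\begin{prop}\label{prop:goal}
For every $r\le r_0$, the estimate \eqref{eq:goal} holds with $\lambda=1+Cr^2$ and $R=C/r$. If $M$ is closed and flat, it holds with $\lambda=1$ and $R=C$.
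\end{prop}

\begin{proof}
Let $\Omega_i'$ be $\Omega_i$ with the Euclidean metric of the coordinates. We claim that for all $\mu$
\begin{equation}\label{eq:claim}
\sum_i|\RR(\Omega_i')|\le Cr^2\phi_\e(\mu)+\frac Cr .
\end{equation}

If $B_r(x_i)$ does not meet $\partial M$, then $\Omega_i$ is empty or equal to $K_i$. In the latter case, monotonicity of $\Up_\e$ under inclusion, \eqref{eq:sandwich} and Proposition \ref{prop:polytope} give
\[
|\RR(\Omega_i')|\le Cr^{d+2}\phi_\e(\mu)+Cr^n .
\]
There are at most $Cr^{-d}$ such cells, so their total contribution is as claimed.

By \eqref{eq:bdry}, at most $Cr^{-n}$ of the balls $B_r(x_i)$ meet $\partial M$. For each of these, apply Lemma \ref{lem:grid} to the cubes of a grid of side $r^2$ that meet $\Omega_i'$. There are at most $Cr^{-d}$ such cubes. Those not contained in $\Omega_i'$ meet $\partial K_i$ or $\partial M$. The ones meeting $\partial K_i$ lie in $(1+Cr)P_i\setminus(1-Cr)P_i$, by \eqref{eq:sandwich} and because $B_{r/2}\subset P_i$. Hence
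\[
|\RR(\Omega_i')|\le C\phi_\e(\mu)\Big(r^{d+1}+\big|N_{Cr^2}(\partial M)\cap B_{2r}(x_i)\big|\Big)+Cr^{n-1}.
\]
The balls $B_{2r}(x_i)$ have bounded overlap. Summing and using \eqref{eq:bdry} again proves \eqref{eq:claim}.

Since $\sum_i|\Omega_i'|=(1+O(r^2))V$, it follows that
\[
\Big|\sum_i\Up_\e(\Omega_i',\mu)-V\phi_\e(\mu)\Big|\le Cr^2\phi_\e(\mu)+\frac Cr\qquad\text{for all }\mu>0 .
\]
The energies on $\Omega_i$ and $\Omega_i'$ agree up to a factor $1+Cr^2$. The first assertion now follows from \eqref{eq:compare}, \eqref{eq:cells} and the monotonicity of $\phi_\e$.

If $M$ is closed and flat, take $\widehat M=M$ and $r=r_0$. Then $\Omega_i$ is isometric to $P_i$, and the second assertion follows from \eqref{eq:cells} and Proposition \ref{prop:polytope}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lem:convert}, Propositions \ref{prop:depthM} and \ref{prop:goal}, and \eqref{eq:sublinear},
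\[
|c_\e(p,M)-\Lambda|\le Cr^2p^{1/d}+\frac Cr\qquad\text{for all }r\le r_0 .
\]
The choice $r=r_0p^{-1/(3d)}$ gives \eqref{eq:main}. For closed flat manifolds the same results give the bound $C$. The Euclidean cases are Theorem \ref{thm:eucl}. The positivity of $\Phi$ is shown at the start of the next section, using only these estimates.
\end{proof}

\section{The function \texorpdfstring{$\Phi$}{Phi} and the range of the Weyl law}\label{sec:profile}

We study $\Phi$ on the torus $\T=\R^d/\Z^d$, where we have proved that
\begin{equation}\label{eq:torus}
|\e\,c_\e(p,\T)-\Phi(\e^dp)|\le C\e .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:profile}(2)]
Let $\rho>\rho_1$ and $\e=(\rho/p)^{1/d}$. The number $m$ of eigenvalues of $\T$ below $\kappa_1\e^{-2}$ is $(\rho_1+o(1))\e^{-d}$, so $m\le p$ for large $p$. Any $A\subset X(\T)$ with $\ind A\ge p+1$ contains a function $u$ orthogonal to the first $m$ eigenfunctions, since otherwise there would be an odd map $A\to S^{m-1}$. For this $u$,
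\[
E_\e(u)\ge E_\e(0)+\frac\e2\int_\T\big(|\nabla u|^2-\kappa_1\e^{-2}u^2\big)\ge E_\e(0).
\]
So $\e\,c_\e(p,\T)=W(0)$, and \eqref{eq:torus} gives $\Phi(\rho)=W(0)$. Since $\Phi$ is concave and nonnegative, it follows that $\Phi(\rho_1)=W(0)$ and that $\Phi>0$ on $(0,\infty)$.

Now let $\rho<\rho_0$. By the classical Weyl law, a large cube $Q_s$ has $m>\rho s^d$ Dirichlet eigenvalues below $\kappa_0$. Let $Y\subset X(Q_s)$ be a small closed ball about $0$ in the span of the corresponding eigenfunctions. The Hessian of $E_1$ at $0$ is negative definite on this span. So $E_1\le E_1(0)$ on $Y$, and there is $\mu>0$ with $E_1\le E_1(0)-\mu m$ on the sphere $\partial Y$.

Take an $(m-1)$-flag $(\gamma_k)$ in $\partial Y$, and let $\gamma_m=h_0(1+\iota)\gamma_{m-1}$. Then $\partial\gamma_m=(1+\iota)\gamma_{m-1}$ and $(1+\iota)\gamma_m=0$. Hence $z=\sum_{k\le m}\gamma_k$ has $Dz=0$ and $\alpha(z)=1$, and
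\[
\Up(Y,\mu)\le L_\mu(z)\le W(0)s^d-\mu m .
\]
Functions in $Y$ vanish on $\partial Q_s$, so placing them side by side gives an odd energy-preserving map $Y^{k^d}\to X(Q_{ks})$. By Proposition \ref{prop:product}, $\Up_1(Q_{ks},\mu)\le k^d\Up(Y,\mu)$. Letting $k\to\infty$ we get $\phi(\mu)\le W(0)-\mu ms^{-d}$. Therefore
\[
\Phi(\rho)\le W(0)-\mu(ms^{-d}-\rho)<W(0).\qedhere
\]
\end{proof}

For part (1) we use Modica's inequality \cite{Mod}: every bounded entire solution of $\Delta U=W'(U)$ satisfies $\frac12|\nabla U|^2\le W(U)$. We need an averaged strict form of it. The equality case used below is due to Caffarelli--Garofalo--Seg\`ala \cite{CGS}.

\begin{lemma}\label{lem:modica}
For every $\theta>0$ there is $\nu>0$ with the following property. If $\e>0$ and $u\in X(\T)$ solves $\e^2\Delta u=W'(u)$ with $\e E_\e(u)\ge\theta$, then
\[
\partial_\e E_\e(u)=\int_\T\frac{|\nabla u|^2}2-\frac{W(u)}{\e^2}\le-\frac\nu{\e^2}.
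\]
\end{lemma}

\begin{proof}
For an entire solution $U$ of $\Delta U=W'(U)$ with $|U|\le1$, put
\[
e=W(U)+\tfrac12|\nabla U|^2,\qquad\zeta=W(U)-\tfrac12|\nabla U|^2 .
\]
By Modica's inequality, $\zeta\ge0$ and $e\le2W(0)$. Write $\langle\cdot\rangle_B$ for the mean over a ball $B$. Let $\psi:\R\to(-1,1)$ solve $\psi'=\sqrt{2W(\psi)}$, $\psi(0)=0$. Fix $R$ so large that $\langle e\rangle_B<\theta/2$ for every ball $B$ of radius $R$ and every solution $\psi(a\cdot x+b)$ with $|a|=1$.

We claim that there is $J>0$ such that
\begin{equation}\label{eq:local}
\langle e\rangle_B\le\theta/2+J\langle\zeta\rangle_B
\end{equation}
for all $U$ as above and all balls of radius $R$. Suppose not. These solutions form a translation invariant set which is compact in $C^2_{\rm loc}$, so we obtain one with $\zeta=0$ on such a ball $B$ and $\langle e\rangle_B\ge\theta/2$. It is not identically $\pm1$, so $|U|<1$ by the strong maximum principle. Write $U=\psi(f)$. On $B$, the identity $\zeta=0$ gives $|\nabla f|=1$, and the equation then gives $\Delta f=0$. By Bochner's formula $f$ is affine on $B$. This contradicts the choice of $R$.

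Apply \eqref{eq:local} to $U(x)=u(\e x)$ and average over the center of $B$ in a period cell. The result is $\e E_\e(u)\le\theta/2-J\e^2\partial_\e E_\e(u)$. So we can take $\nu=\theta/(2J)$.
\end{proof}

\begin{lemma}\label{lem:dini}
The function $\e\mapsto c_\e(p,\T)$ is continuous. If $\e\,c_\e(p,\T)\ge\theta$ and $\nu$ is as above, then
\[
\limsup_{t\downarrow0}\frac{c_{\e+t}(p,\T)-c_\e(p,\T)}t\le-\frac\nu{\e^2}.
\]
\end{lemma}

\begin{proof}
Continuity follows from $E_{\e'}\le\max\{\e/\e',\e'/\e\}E_\e$.

Redefine $W(u)=\frac12W''(1)(|u|-1)^2$ for $|u|>1$. This does not change the min-max values. Now $E_\e$ is an even, coercive $C^1$ functional on $H^1(\T)$. Its gradient is a multiple of the identity plus a compact map, so it satisfies the Palais--Smale condition. Its critical points have $|u|\le1$ by the maximum principle.

Let $c=c_\e(p,\T)$ and $\eta>0$. By Lemma \ref{lem:modica}, the open symmetric set $\mathcal O=\{\partial_\e E_\e<-\nu\e^{-2}+\eta\}$ contains all critical points at level $c$. The equivariant deformation lemma \cite[Chapter II, \S3]{Str} gives $\eta'>0$ and an odd continuous map $\Psi:H^1(\T)\to H^1(\T)$ such that
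\[
E_\e\circ\Psi\le E_\e,\qquad\Psi(\{E_\e<c+\eta'\})\subset\{E_\e<c-\eta'\}\cup\mathcal O .
\]
For small $t>0$ choose $A$ with $\ind A\ge p+1$ and $\sup_AE_\e\le c+t^2$. Then $\ind\Psi(A)\ge p+1$. On $\{E_\e\le c+1\}$ the function $\partial_\e E_\e$ is bounded, and $E_{\e+t}=E_\e+t\,\partial_\e E_\e+O(t^2)$ uniformly. Hence
\[
c_{\e+t}(p,\T)\le\sup_{\Psi(A)}E_{\e+t}\le\max\big\{c-\eta'+O(t),\ c+t(-\nu\e^{-2}+\eta)+O(t^2)\big\}.
\]
Let $t\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}(1) and Corollary \ref{cor:range}]
Write $\widetilde\Phi(\rho)=\rho^{-1/d}\Phi(\rho)$. Let $0<\rho<\rho'$, put $\theta=\Phi(\rho)/2$, and set $\e_1=(\rho/p)^{1/d}$, $\e_2=(\rho'/p)^{1/d}$. For large $p$, \eqref{eq:torus} gives $\e\,c_\e(p,\T)\ge\theta$ for all $\e\in[\e_1,\e_2]$. By Lemma \ref{lem:dini}, $c_\e(p,\T)-\nu/\e$ is nonincreasing on this interval. Divide by $p^{1/d}$, let $p\to\infty$ and use \eqref{eq:torus}. We obtain
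\[
\widetilde\Phi(\rho')\le\widetilde\Phi(\rho)-\nu\big(\rho^{-1/d}-(\rho')^{-1/d}\big)<\widetilde\Phi(\rho).
\]
So $\widetilde\Phi$ is strictly decreasing. By \eqref{eq:sublinear} it has a finite positive limit $\widetilde\Phi(0^+)$.

The Main Theorem can be written as
\begin{equation}\label{eq:final}
p^{-1/d}c_\e(p,M)=V^{n/d}\,\widetilde\Phi\Big(\frac{\e^dp}V\Big)+O\big(p^{-2/(3d)}\big),
\end{equation}
uniformly in $\e$. Letting $\e\to0$ and then $p\to\infty$ gives \eqref{eq:GG} with $2\sigma\tau(n)=\widetilde\Phi(0^+)$. This proves Theorem \ref{thm:profile}(1).

Finally, by strict monotonicity, $\widetilde\Phi(\e_k^dp_k/V)\to\widetilde\Phi(0^+)$ if and only if $\e_k^dp_k\to0$. Corollary \ref{cor:range} therefore follows from \eqref{eq:final}.
\end{proof}

\end{document}
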